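\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\FC}{\mathbf{F}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ex}{\mathsf{exp}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\cell}{\mathsf{c}}
\newcommand{\err}{\mathit{err}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\wt}{\mathsf{write}}
\newcommand{\turn}{\mathsf{turn}}
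\newcommand{\lp}[1]{\textbf{loop}\ \{#1\}}
\newcommand{\al}[2]{\textbf{at least}\ #1\ \textbf{times}\ \{#2\}}
\newcommand{\as}{\textbf{assert}\ }
\newcommand{\emb}{\sqsubseteq}

\title{The Complexity of Language Inclusion\\ for Timed Automata extended with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the verification of timed automata against one-clock timed counter nets, that is, timed automata with a single clock and with counters that cannot be tested for zero. This language inclusion problem is known to be decidable. We determine its complexity. It is complete for the fast-growing class $\FC_{\omega^{\omega^{\omega^d}}}$ if there are $d\ge1$ counters, and for $\FC_{\omega^{\omega^{\omega^\omega}}}$ if the number of counters is not fixed. The lower bounds hold already for universality, and the upper bounds hold even for alternating nets. As an application, we obtain an extension of Metric Temporal Logic with counters whose model checking problem is decidable and has the same complexity.
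\end{abstract}

\section{Introduction}
In the automata-theoretic approach to real-time verification, a system $\A$ meets a specification $\B$ if $L(\A)\subseteq L(\B)$. For the \emph{timed automata} of Alur and Dill this \emph{language inclusion problem} is undecidable~\cite{AD94}. Ouaknine and Worrell showed that over finite timed words it becomes decidable if $\B$ has one clock~\cite{OW04}. The complexity of this case is by now well understood. Through its connection with faulty channel machines~\cite{ADOQW08,LW08,CS08,SS11}, the problem is complete for the hyper-Ackermannian class $\FC_{\omega^\omega}$; see~\cite{S16}.

Quaas asked which unbounded discrete data structures can be added to this setting~\cite{Q15}. She proved that one counter in $\A$ makes inclusion undecidable, and that so does one counter with zero tests in $\B$. On the positive side, she showed that inclusion remains decidable if $\B$ has one clock and any number of counters without zero tests. Such automata are called \emph{one-clock timed counter nets}. Her algorithm terminates by a well-quasi-order argument that comes without an upper bound, and the lower bound is inherited from automata without counters. It thus remained unknown whether the counters make the problem any harder. She also posed the problem of finding a decidable extension of LTL that speaks about both time and discrete data structures.

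In this paper, we determine the complexity of the inclusion problem for every number of counters. A single counter raises it from $\FC_{\omega^\omega}$ to $\FC_{\omega^{\omega^\omega}}$, and every further counter raises it strictly. Without a bound on the number of counters, the problem is $\FC_{\omega^{\omega^{\omega^\omega}}}$-complete. The same bounds hold for the \emph{universality problem}, which asks whether $\B$ accepts all timed words. We then give an answer to the question about logic. We extend Metric Temporal Logic (MTL, for short) by positively occurring modalities with counters, and we show that model checking timed automata against this logic is decidable and complete for the same classes. All results concern finite timed words.

\section{Timed Counter Nets and Fast-Growing Complexity}
A \emph{timed word} over a finite alphabet $\Sigma$ is a non-empty sequence $(a_1,t_1)\dots(a_n,t_n)$ with $a_i\in\Sigma$ and real timestamps $0\le t_1\le\dots\le t_n$. It is \emph{strictly monotonic} if no two timestamps are equal. Timed automata are as in~\cite{AD94}, with acceptance by final locations. Their guards are conjunctions of constraints $x\sim c$, where $x$ is a clock, ${\sim}\in\{<,\le,=,\ge,>\}$, and $c\in\N$ is written in binary.

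A \emph{one-clock timed counter net of dimension $d$} has a finite set $Q$ of locations, some of them initial and some final, one clock $x$, and finitely many edges $(q,a,\phi,\vec c,\lambda,q')$. Here $a\in\Sigma$, $\phi$ is a guard, $\vec c\in\{-1,0,1\}^d$, and $\lambda\subseteq\{x\}$. A \emph{state} is a triple $(q,t,\vec v)\in Q\times\mathbb{R}_{\ge0}\times\N^d$. After a delay $\tau$, the edge above can be taken from this state if $t+\tau$ satisfies $\phi$ and $\vec v+\vec c\in\N^d$. It leads to $(q',t',\vec v+\vec c)$, where $t'=0$ if $x\in\lambda$ and $t'=t+\tau$ otherwise. A timed word is accepted if some run on it leads from a state $(q,0,\vec0)$ with $q$ initial to a final location.

For the upper bounds we allow more. An \emph{action} is a triple $(q',\lambda,f)$, where $f$ is a map $\vec v\mapsto\vec v+\vec c$ as above or the constant map $\vec v\mapsto\vec0$. It is \emph{enabled} at $\vec v$ if $f(\vec v)\in\N^d$, and it then changes the location, the clock and the counters in the obvious way. An \emph{alternating} net has one initial location, and it assigns to each $q\in Q$ and $a\in\Sigma$ a positive Boolean combination $\Delta(q,a)$ of clock constraints and actions (possibly $\mathtt{true}$ or $\mathtt{false}$). A state $(q,t,\vec v)$ accepts the empty suffix if $q$ is final. It accepts a suffix that begins with the letter $a$ after delay $\tau$ if $\Delta(q,a)$ holds. In this formula, constraints are evaluated at $t+\tau$, and an action is true if it is enabled and leads to a state that accepts the remaining suffix. Ordinary nets are a special case, after adding a fresh initial location.

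We follow~\cite{S16} for complexity classes. All ordinals are below $\varepsilon_0$. Limit ordinals have the fundamental sequences $(\gamma+\omega^{\beta+1})(m)=\gamma+\omega^\beta\cdot(m+1)$ and $(\gamma+\omega^\kappa)(m)=\gamma+\omega^{\kappa(m)}$, where $\kappa$ is a limit. For $g:\N\to\N$, put
\[
F_{g,0}=g,\qquad F_{g,\alpha+1}(m)=F_{g,\alpha}^{\,m+1}(m),\qquad F_{g,\kappa}(m)=F_{g,\kappa(m)}(m).
\]
We write $F_\alpha$ if $g$ is the successor function. The class $\mathcal F_{<\alpha}$ consists of the functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. The class $\FC_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathcal F_{<\alpha}$. Hardness for $\FC_\alpha$ refers to many-one reductions in $\mathcal F_{<\alpha}$. These classes form a strict hierarchy. We abbreviate
\[
\theta_d=\omega^{\omega^{\omega^d}}\qquad(d\le\omega).
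\]
Let $N\alpha$ be the largest coefficient that occurs anywhere in the hereditary Cantor normal form of $\alpha$. We use two results of Schmitz. In both, $g$ is a strictly increasing elementary function with $g(m)>m$ for all $m$.

\begin{fact}[{\cite[Sect.~3.3]{S14}}]\label{fact_length}
Let $m\ge N(\omega^\theta)$. If $\omega^\theta>\alpha_0>\dots>\alpha_n$ and $N\alpha_i\le g^i(m)$ for all $i$, then $n\le F_{g,\theta}(m)$.
\end{fact}
\noindent In~\cite{S14} the bound is the Cicho\'n function $g_{\omega^\theta}$, which is at most the Hardy function $g^{\omega^\theta}=F_{g,\theta}$.

\begin{fact}[{\cite[Sects.~4 and 5]{S16}}]\label{fact_robust}
Let $\theta\ge\omega$. The function $F_{g,\theta}$ is computable in time elementary in its value. A problem that is decidable in time elementary in $F_{g,\theta}(p(n))$, for some elementary $p$, belongs to $\FC_\theta$.
\end{fact}

\section{Main Results}
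Our main result is the following.

\begin{theorem}\label{thm_main}
Consider the problem whether $L(\A)\subseteq L(\B)$ for a timed automaton $\A$ and a one-clock timed counter net $\B$ of dimension $d$.
\begin{enumerate}
\item For every fixed $d\ge1$, the problem is $\FC_{\omega^{\omega^{\omega^d}}}$-complete.
\item If $d$ is part of the input, the problem is $\FC_{\omega^{\omega^{\omega^\omega}}}$-complete.
\end{enumerate}
The lower bounds hold for the universality problem, with guards that use only the constants $0$ and $1$. The upper bounds hold even if $\B$ is alternating.
\end{theorem}

For $d=0$ the expression in (1) gives $\FC_{\omega^\omega}$, the known complexity without counters. Since the hierarchy is strict, we obtain:

\begin{corollary}
Universality of one-clock timed one-counter nets is $\FC_{\omega^{\omega^\omega}}$-complete. For no $d$ is there a primitive recursive reduction from universality in dimension $d+1$ to universality in dimension $d$.
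\end{corollary}

This should be compared with the two underlying models. Universality is $\FC_\omega$-complete for untimed one-counter nets~\cite{HT14} and $\FC_{\omega^\omega}$-complete for one-clock timed automata. To our knowledge, the highest level previously established for a decidable problem on timed systems is $\FC_{\omega^{\omega^\omega}}$, for coverability and termination of timed-arc Petri nets~\cite{HSS12}. Theorem~\ref{thm_main} reaches this level with one counter and exceeds it with two. Complete problems for the classes indexed by finite towers of $\omega$ were recently obtained by Balasubramanian and Schmidt for a different, untimed model, namely nested reset counter systems~\cite{BS26}.

In Section~\ref{sec_logic} we define the logic $\mathrm{MTL}^{\mathrm C}$, which extends MTL by modalities given by timed counter nets. A formula is \emph{positive} if every net with counters occurs under an even number of negations.

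\begin{theorem}\label{thm_logic}
Model checking timed automata against positive $\mathrm{MTL}^{\mathrm C}$ formulas is decidable. It is $\FC_{\theta_d}$-complete if the nets have dimension at most $d$, for fixed $d\ge1$, and $\FC_{\theta_\omega}$-complete in general.
\end{theorem}

The lower bounds of Theorem~\ref{thm_main} are proved in Section~\ref{sec_lower}, and the upper bounds in Section~\ref{sec_upper}.

\section{Hardness Result}\label{sec_lower}
A net rejects a word only if all of its runs fail. We therefore regard the set of all states reached on a word as a memory, and the word as a sequence of instructions that act on it. It is well known that one clock arranges this memory into a channel with insertion errors~\cite{ADOQW08,LW08,OW07}. With counters, each message of the channel is a finite \emph{set of vectors}. We show that such a set can store an ordinal below $\omega^{\omega^{d-1}k}$, for a parameter $k$, and that errors can only increase this ordinal.

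The overall plan is due to Chambart, Haddad, Schmitz and Schnoebelen~\cite{CS08,Sch10,HSS12}. One computes a huge number in a faulty way, uses it as the space for a Turing machine, and then undoes the computation, which exposes all errors. The main new work lies in computing with the set-valued messages, although no run can test a counter for zero.

\subsection{Set Machines}
Fix $d,k\ge1$, and let $V=\{0,\dots,k-1\}\times\N^d$. The coordinates are numbered $0,\dots,d$, and $\vec e_0,\dots,\vec e_d$ are the unit vectors. For $X\subseteq V$, put
\[
X-\vec e_j=\{\vec v-\vec e_j\mid \vec v\in X,\ v_j>0\},\qquad X+\vec e_j=\{\vec v+\vec e_j\mid\vec v\in X\}.
\]
A \emph{set machine} has finitely many registers, each holding a finite subset of $V$, and two lists $\In$ and $\Out$. A list entry is a pair $(a,X)$, where $a$ comes from a finite set of \emph{tags} and $X\subseteq V$ is finite and non-empty. The control is a finite graph with an initial state and a different final state. Its edges carry the following instructions.
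\begin{itemize}
\item The assignments $X:=\emptyset$, $X:=\{\vec0\}$, $X:=Y\cup Z$ and $X:=X\pm\vec e_j$. The instruction $X:=X+\vec e_0$ is blocked if the result is not a subset of $V$.
\item $\as X=\emptyset$, which is blocked if $X\ne\emptyset$.
\item $\wt_a(X)$ appends $(a,X)$ to $\Out$ if $X\neq\emptyset$, and does nothing otherwise.
\item $\rd_a(X)$ has two possible outcomes. A \emph{genuine} read requires that the first entry of $\In$ is of the form $(a,Y)$; it removes this entry and sets $X:=Y$. A \emph{faulty} read is always possible; it sets $X:=\emptyset$ and leaves $\In$ unchanged.
\item $\turn$ is blocked unless $\In$ is empty. It moves the content of $\Out$ to $\In$.
\end{itemize}
The machine starts with empty registers and lists, and it \emph{accepts} if it can reach the final state. The part of a computation from one $\turn$ (or from the start) up to and including the next $\turn$ is a \emph{sweep}.

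\begin{lemma}\label{lem_net}
From a set machine $\M$ one can compute, in time polynomial in $|\M|$, $d$ and $k$, a one-clock timed counter net $\B$ of dimension $d$ with clock constants $0$ and $1$ such that $\M$ accepts if, and only if, $\B$ is not universal.
\end{lemma}
\begin{proof}
The letters are the edges of $\M$. The net $\B$ is the union of three parts. The first accepts the words that are not strictly monotonic, by guessing two consecutive letters at distance $0$. The second is a finite automaton that accepts the words that do not spell a path from the initial to the final state of $\M$.

The third part has an initial location $\mathit{src}$ and a final location $\err$, both of which loop on every letter. For every $c<k$, it has a \emph{register location} $(X,c)$ for each register $X$, and \emph{list locations} $(\In,a,c)$ and $(\Out,a,c)$ for each tag $a$. A state with such a location and with counter values $\vec v$ stands for the vector $(c,\vec v)$. By default, on every letter, a register location has a self-loop, and a list location has a self-loop with guard $x<1$ and an edge to $\err$ with guard $x\ge1$. Counters and clock are unchanged unless we say otherwise. The default is modified according to the instruction carried by the letter.
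\begin{itemize}
\item $X:=\emptyset$. Delete the loops at the locations $(X,c)$.
\item $X:=\{\vec0\}$. Delete these loops and add $\mathit{src}\to(X,0)$.
\item $X:=Y\cup Z$. Delete these loops, then add $(Y,c)\to(X,c)$ and $(Z,c)\to(X,c)$.
\item $X:=X\pm\vec e_j$ with $j\ge1$. These loops increment or decrement counter $j$.
\item $X:=X\pm\vec e_0$. Replace these loops by $(X,c)\to(X,c\pm1)$. For $-$, the location $(X,0)$ has no edge. For $+$, the edge from $(X,k-1)$ goes to $\err$.
\item $\as X=\emptyset$. Add $(X,c)\to\err$.
\item $\wt_a(X)$. Add $(X,c)\to(\Out,a,c)$ with a reset of $x$.
\item $\rd_a(X)$. Delete the loops at $(X,c)$. Add $(\In,a,c)\to(X,c)$ with guard $x=1$, and change the guard of $(\In,a,c)\to\err$ to $x>1$.
\item $\turn$. Add $(\In,a,c)\to\err$ for all $a$, and redirect the loop at $(\Out,a,c)$ to $(\In,a,c)$.
\end{itemize}

Suppose that $\B$ rejects a word. Then the word is strictly monotonic, it spells a path to the final state, and no run reaches $\err$. After each prefix, the reachable states describe a configuration of $\M$. The register locations give the registers. The states in list locations, grouped by their clock value and taken from oldest to youngest, give the entries of $\In$ followed by those of $\Out$. Each group stems from one write instruction, and all groups have age less than $1$.

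By induction, these configurations form a computation of $\M$ along the path. This is immediate from the edges except for $\rd_a(X)$. There, a group of age exactly $1$ must be the oldest group, and it must lie in $\In$ and have tag $a$, since otherwise $\err$ is reached. If such a group exists, the read is genuine. If not, it is faulty. Hence $\M$ accepts.

Conversely, take an accepting computation and choose increasing timestamps one after the other. For a genuine read, take the moment at which the first entry of $\In$ has age $1$. For any other step, take a moment at which all entries still have age less than $1$. This is possible because after each step the entries have distinct ages below $1$, and the first entry of $\In$ is the oldest. No run on the resulting word reaches $\err$, so $\B$ rejects it.
\end{proof}

We describe set machines by nondeterministic programs. The statement $\lp{P}$ executes $P$ any number of times, possibly zero. Loops over coordinates are unrolled. Compound expressions are evaluated in auxiliary registers, and different macros use different auxiliary registers unless they are named.

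Much as in~\cite{HT14}, a number $n$ is stored as the set $\{i\cdot\vec e_d\mid i<n\}$. We can then increment a number, decrement it (with $0-1=0$), copy it, take the maximum of two numbers, and assert that a number is zero. We use three macros:
\begin{align*}
\al{n}{P}:&\quad t:=n;\ \lp{t:=t-1;\ P};\ \as t=0\\
\mathsf{Double}:&\quad t':=0;\ \al{n}{t':=t'+2};\ n:=t'\\
\mathsf{Halve}:&\quad t':=0;\ \lp{n:=n-2;\ t':=t'+1};\ \as n=0;\ n:=t'.
\end{align*}
The first executes $P$ exactly $r$ times, for an arbitrary $r\ge n$. The second replaces $n$ by an arbitrary even $n'\ge2n$. The third replaces $n$ by an arbitrary $n'$ with $2n'\ge n$.

\subsection{Encoding Ordinals by Sets of Vectors}
For $\vec v\in V$, we call $v_d$ the \emph{position} of $\vec v$, and
\[
\ex(\vec v)=\omega^{d-1}\cdot v_0+\omega^{d-2}\cdot v_1+\dots+v_{d-1}
\]
its \emph{exponent}. Exponents are thus compared like the tuples $(v_0,\dots,v_{d-1})$ in lexicographic order. For a finite set $X\subseteq V$ and $i\in\N$, let
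\[
X[i]=\max\{\ex(\vec v)\mid\vec v\in X,\ v_d\ge i\},
\]
where $\max\emptyset=\bot$ is smaller than every ordinal. The sequence $X[0],X[1],\dots$ is the \emph{profile} of $X$. It is non-increasing and eventually $\bot$. If $h$ is the largest position in $X$, the \emph{value} of $X$ is
\[
\val(X)=\omega^{X[0]}+\dots+\omega^{X[h]}\ <\ \delta:=\omega^{\omega^{d-1}\cdot k},
\]
and $\val(\emptyset)=0$. This sum is in Cantor normal form. Hence values are compared like profiles in lexicographic order. In particular, $\val$ is monotone with respect to inclusion. Every ordinal $\omega^{\zeta_0}+\dots+\omega^{\zeta_h}<\delta$ in normal form is the value of its \emph{canonical set}, which consists of the vectors with exponent $\zeta_i$ and position $i$, for $i\le h$.

Let $\Bx_n=\{\vec v\in V\mid v_1,\dots,v_d\le n\}$ and $S_n=\{\val(X)\mid X\subseteq\Bx_n\}$. An ordinal is in the finite set $S_n$ if, and only if, its canonical set is contained in $\Bx_n$. Following~\cite{BCW94}, we define predecessors by maximisation:
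\[
p_n(0)=0,\qquad p_n(\gamma)=\max\{\sigma\in S_n\mid\sigma<\gamma\}\quad(\gamma>0).
\]
The value $p_n(\gamma)$ is monotone in both $n$ and $\gamma$.

\begin{example}
Let $d=k=2$ and $X=\{(1,0,0),(0,3,2)\}$. The profile of $X$ is $\omega,3,3,\bot,\dots$, so $\val(X)=\omega^\omega+\omega^3\cdot2$. We have $p_4(\val(X))=\omega^\omega+\omega^3+\omega^2\cdot3$, which is the value of $\{(1,0,0),(0,3,1),(0,2,4)\}$. The position coordinate prevents small exponents from being dominated by large ones.
\end{example}

\begin{lemma}\label{lem_programs}
There are programs with the following properties. They do not use the lists, and apart from auxiliary registers they change only the register indicated.
\begin{enumerate}
\item Every execution of $Y:=\mathsf{Pred}(X,n)$ yields $\val(Y)\ge p_n(\val(X))$. If $\emptyset\neq X\subseteq\Bx_n$, some execution yields $Y\subseteq\Bx_n$ with $\val(Y)=p_n(\val(X))$.
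\item Every execution of $\mathsf{Above}(X,Y)$ replaces $X$ by a superset whose value exceeds $\val(Y)$. If $X$ is canonical and $\val(X)>\val(Y)$, some execution leaves $X$ unchanged.
\item Every execution of $\mathsf{Norm}(Y,n)$ replaces $n$ by some $n'\ge n$ with $Y\subseteq\Bx_{n'}$. If $Y\subseteq\Bx_n$, some execution leaves $n$ unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a program that guesses an upper bound on the exponents in a register $T$. It checks the bound and builds a vector that represents it at the same time.
\[
\begin{array}{ll}
\mathsf{Cover}:& R:=T;\ Z:=\{\vec0\};\ U:=\emptyset;\\
&\textbf{for } j=0,\dots,d-1\ \{\\
&\qquad\lp{R:=R-\vec e_j;\ Z:=Z+\vec e_j};\ \as R-\vec e_j=\emptyset;\\
&\qquad\al{n}{U:=U+\vec e_j};\ U:=U\cup(Z-\vec e_j)\ \};\\
&\al{n}{U:=U+\vec e_d}
\end{array}
\]
Let $z_j$ be the number of iterations of the first loop for coordinate $j$. At the end, $Z=\{\vec z\}$ with $\vec z=(z_0,\dots,z_{d-1},0)$. We call $\zeta=\ex(\vec z)$ the \emph{guessed exponent}. The assertion for $j$ fails if, and only if, some $\vec v\in T$ has $v_l\ge z_l$ for all $l<j$ and $v_j>z_j$. This gives the first of the following two properties, and the second is read off the program.
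\begin{itemize}
\item[(C1)] The assertions on $R$ all succeed if, and only if, $T[0]\le\zeta$. In this case, $R$ is empty at the end if, and only if, $T[0]<\zeta$.
\item[(C2)] At the end, $U$ consists of the vectors $(z_0,\dots,z_{j-1},z_j-1,n_{j+1},\dots,n_d)$ with $j<d$ and $z_j>0$. Here all $n_l\ge n$, and $n_l=n$ for all $l$ is possible. Hence all exponents in $U$ are below $\zeta$. Moreover, every $\vec v\in\Bx_n$ with $\ex(\vec v)<\zeta$ satisfies $\ex(\vec v)\le U[n]$.
\end{itemize}
Next, we apply $\mathsf{Cover}$ to one position after the other:
\[
\begin{array}{ll}
\mathsf{Scan}(X):& T:=X;\ i:=0;\ W:=\emptyset;\\
&\lp{\mathsf{Cover};\ \al{i}{Z:=Z+\vec e_d};\ W:=W\cup Z;\ T:=T-\vec e_d;\ i:=i+1};\\
&\mathsf{Cover}
\end{array}
\]
Let $h$ be the number of iterations of the main loop, and let $\zeta_0,\dots,\zeta_h$ be the guessed exponents. When $\zeta_l$ is guessed, we have $T[0]=X[l]$. Hence $X[l]\le\zeta_l$ for $l\le h$, and $W[l]\ge\zeta_l$ for $l<h$.

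(1) Define $Y:=\mathsf{Pred}(X,n)$ as
\[
\mathsf{Scan}(X);\ \as T-\vec e_d=\emptyset;\ Y:=W\cup U.
\]
The assertion ensures that $X[l]=\bot$ for $l>h$. Let $X'\subseteq\Bx_n$ with $\val(X')<\val(X)$. We have to show that $\val(X')\le\val(Y)$. The profile of $X'$ is lexicographically smaller than $\zeta_0,\dots,\zeta_h,\bot,\dots$. If the first difference occurs before index $h$, then the profile of $X'$ is also lexicographically smaller than $\zeta_0,\dots,\zeta_{h-1},\bot,\dots$, and this sequence is pointwise at most the profile of $Y$. Otherwise, $X'[l]=\zeta_l\le Y[l]$ for $l<h$, and $X'[h]<\zeta_h$. By (C2), $X'[l]\le X'[h]\le U[n]\le Y[l]$ for $h\le l\le n$. Finally, $X'[l]=\bot$ for $l>n$. In both cases $\val(X')\le\val(Y)$.

Now let $\emptyset\ne X\subseteq\Bx_n$. Choose $h$ to be the largest position in $X$, guess $\zeta_l=X[l]$, and run every ``at least'' loop the minimal number of times. Then $Y\subseteq\Bx_n$, $Y[l]=X[l]$ for $l<h$, and $Y[h]<X[h]$. So $\val(Y)\le p_n(\val(X))$, and equality holds by the first part.

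(2) Define $\mathsf{Above}(X,Y)$ as
\[
\mathsf{Scan}(Y);\ \as R=\emptyset;\ \al{i}{Z:=Z+\vec e_d};\ X:=X\cup W\cup Z.
\]
By (C1), $Y[l]\le\zeta_l$ for $l<h$, and $Y[h]<\zeta_h$. The new $X$ has $X[l]\ge\zeta_l$ for all $l\le h$, so its value exceeds $\val(Y)$. If $X$ is canonical and $\val(X)>\val(Y)$, choose $h$ to be the first index at which the two profiles differ, guess $\zeta_l=X[l]$, and use minimal loops. Then $W\cup Z\subseteq X$.

(3) For $j=1,\dots,d$, execute
\[
T:=Y;\ r:=0;\ \lp{T:=T-\vec e_j;\ r:=r+1};\ \as T-\vec e_j=\emptyset;\ n:=\max(n,r).\qedhere
\]
\end{proof}

\subsection{A Monotone Fast-Growing Computation}
We consider words whose letters are the symbol $\#$ and the ordinals $\gamma$ with $0<\gamma<\delta$. Whenever the ordinal $0$ is written inside a word, it stands for the empty word. We write $w\emb w'$ if $w$ results from $w'$ by deleting letters and decreasing ordinal letters. Pairs $(w,n)$ with $n\ge1$ are rewritten by two rules:
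\begin{align}
(\#v,\ n)&\to(v,\ 2n),\tag{R1}\\
(u\,\gamma\,\#\,v,\ n)&\to(u\,\sigma^{2n}\,\#^{2n}\,\gamma\,v,\ 2n),\quad\text{where $u$ is $\#$-free, $\gamma>0$ and $\sigma=p_{2n}(\gamma)$.}\tag{R2}
\end{align}
If $w$ contains $\#$, exactly one rule applies, and it acts at the first $\#$. As in~\cite{HSS12}, one may think of each $\#$ as a pending call of a fast-growing function, whose index is determined by all the ordinals to its left.

Rewriting terminates. To see this, give an occurrence of $\#$ the weight $\omega^{\gamma_1}+\dots+\omega^{\gamma_r}$, where $\gamma_1,\dots,\gamma_r$ are the ordinal letters to its left, in this order. Rule (R1) deletes one weight. Rule (R2) replaces the first weight by $2n$ smaller ones. It preserves the other weights, because $\omega^\sigma\cdot2n+\omega^\gamma=\omega^\gamma$. So the multiset of weights decreases. We let $\Phi(w,n)$ be the number in the last pair reached from $(w,n)$. Thus $\Phi$ is invariant under rewriting, $\Phi(w,n)\ge n$, and $\Phi(w,n)=n$ if $w$ is $\#$-free.

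\begin{example}
We have $(1\#,1)\to(\#\#1,2)\to(\#1,4)\to(1,8)$, and so $\Phi(1\#,1)=8$.
\end{example}

\begin{lemma}\label{lem_mono}
If $w\emb w'$ and $n\le n'$, then $\Phi(w,n)\le\Phi(w',n')$.
\end{lemma}
\begin{proof}
We first make two observations.
\begin{itemize}
\item[(i)] For all words $z,y$, we have $(zy,n)\to^*(z'y,\Phi(z,n))$ for some $\#$-free word $z'$ that contains the ordinal letters of $z$ as a subsequence.
\item[(ii)] If $u$ is $\#$-free, then $(uz\#y,n)\to^*(u\#y',n'')$ for some $y'\sqsupseteq y$ and some $n''\ge n$.
\end{itemize}
For (i), rewrite $(z,n)$ to the end and carry $y$ along. No rule removes or reorders ordinal letters. For (ii), we are done if $z$ is empty or begins with $\#$. Otherwise (R2) applies to a letter $\gamma$ of $z$, and it produces a word of the same form, where $y$ is at most extended to the left. By termination, this cannot go on forever.

We prove the lemma by induction on the number of rewriting steps from $(w,n)$. If $w$ is $\#$-free, then $\Phi(w,n)=n\le n'\le\Phi(w',n')$. Otherwise, write $w=u\#v$ with $u$ $\#$-free, and $w'=z\#y$ with $u\emb z$ and $v\emb y$. By (i), $w'$ rewrites to a word $z'\#y$ such that $z'$ is $\#$-free and $u\emb z'$. Let $u'$ be the shortest prefix of $z'$ with $u\emb u'$. By (ii), we go on to a pair $(u'\#y',n'')$ with $v\emb y'$ and $n''\ge n$.

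If $u$ is empty, then so is $u'$, and (R1) applies on both sides. Otherwise $u=u_1\gamma$ and $u'=u_1'\gamma'$ with $u_1\emb u_1'$ and $\gamma\le\gamma'$. Then (R2) applies on both sides, and $p_{2n}(\gamma)\le p_{2n''}(\gamma')$. In either case the two resulting pairs satisfy the hypothesis of the lemma, and the induction hypothesis applies.
\end{proof}

Given $m\in\N$, we choose from now on
\[
k=m+2,\qquad\gamma_0=\omega^{\omega^{d-1}\cdot(m+1)},\qquad w_0=\gamma_0\#,\qquad n_0=m+1.
\]
The canonical set of $\gamma_0$ is $\{(k-1)\cdot\vec e_0\}$.

\begin{lemma}\label{lem_growth}
$\Phi(w_0,n_0)>F_{\theta_d}(m)$.
\end{lemma}
\begin{proof}
For $\beta=\omega^{\gamma_1}+\dots+\omega^{\gamma_r}<\omega^\delta$ in normal form, let $u_\beta$ be the word with the letters $1+\gamma_1,\dots,1+\gamma_r$, and put $G_\beta(n)=\Phi(u_\beta\#,n)$. Call $\beta$ \emph{$n$-small} if each $\gamma_i$ lies in $S_n$ and has at most $n$ terms in its normal form, counted with multiplicity. In this case $1+\gamma_i\in S_n$. We prove by induction on $\beta$:
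\begin{center}
if $\beta$ is $n$-small and $s<n$, then $G_\beta(n)>F_\beta(s)$.
\end{center}

For $\beta=0$, we have $G_0(n)=2n>s+1$.

Let $\beta=\beta'+1$. Since $p_{2n}(1)=0$, rule (R2) gives $G_\beta(n)=\Phi(u_{\beta'}\#^{2n}1,2n)$. By observation (i) and Lemma~\ref{lem_mono}, $\Phi(u_{\beta'}\#y,n')\ge\Phi(u_{\beta'}y,G_{\beta'}(n'))$ for all $y$ and $n'$. Using this $2n$ times, and then the induction hypothesis $2n$ times, we get
\[
G_\beta(n)\ge G_{\beta'}^{2n}(2n)>F_{\beta'}^{2n}(s)\ge F_{\beta'}^{s+1}(s)=F_\beta(s).
\]

Let $\beta=\beta'+\omega^\gamma$ in normal form, with $\gamma>0$. Then $\beta(s)=\beta'+\omega^{\gamma'}\cdot r$ with $r\le s+1\le n$, where $\gamma'$ is either the predecessor of $\gamma$ or $\gamma(s)$. Passing from $\gamma$ to $\gamma'$ adds at most $s$ terms, and any new coefficient in an exponent equals $s+1\le n$. So $\beta(s)$ is $2n$-small. Hence $1+\gamma'\in S_{2n}$, and $1+\gamma'\le p_{2n}(1+\gamma)$. Therefore $u_{\beta(s)}\#$ embeds into the word that (R2) produces from $(u_\beta\#,n)$. By Lemma~\ref{lem_mono}, $G_\beta(n)\ge G_{\beta(s)}(2n)>F_{\beta(s)}(s)=F_\beta(s)$.

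Finally, $\beta=\theta_d(m)=\omega^{\gamma_0}$ is $n_0$-small, $u_\beta\#=w_0$, and $F_\beta(m)=F_{\theta_d}(m)$.
\end{proof}

\subsection{Faulty Computations Forwards and Backwards}
We now implement the rules in both directions, using the tags $\cell$ and $\#$. An entry $(\cell,X)$ stands for the letter $\val(X)$, and an entry $(\#,X)$ stands for $\#$. Between two sweeps, the list $\In$ and the number register $n$ thus \emph{encode} a pair $(w,n)$. The encoding is \emph{bounded} if all sets with tag $\cell$ are contained in $\Bx_n$. It is \emph{canonical} if all these sets are canonical.

We write $\wt_a$ for writing $\{\vec0\}$ with tag $a$, and $\rd_a$ for reading into a scratch register. Let $\mathsf{Copy}$ be $\lp{\rd_\cell(X);\wt_\cell(X)}$. Let $\mathsf{Finish}$ be the same loop with a free choice of the tag $\cell$ or $\#$ in each iteration, followed by $\turn$. A faulty read inside these loops has no effect on the lists, since the empty set is not written. There are two forward sweeps and two backward sweeps:
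\[
\begin{array}{ll}
\mathsf{Fwd}_1:&\rd_\#;\ \mathsf{Double};\ \mathsf{Finish}\\[1mm]
\mathsf{Fwd}_2:&\mathsf{Copy};\ \rd_\cell(X);\ \rd_\#;\ \mathsf{Double};\ Y:=\mathsf{Pred}(X,n);\\
&\al{n}{\wt_\cell(Y)};\ \al{n}{\wt_\#};\ \wt_\cell(X);\ \mathsf{Finish}\\[1mm]
\mathsf{Bwd}_1:&\wt_\#;\ \mathsf{Halve};\ \mathsf{Finish}\\[1mm]
\mathsf{Bwd}_2:&\mathsf{Copy};\ Y:=\emptyset;\ r_1:=0;\ r_2:=0;\\
&\lp{\rd_\cell(X);\ Y:=Y\cup X;\ r_1:=r_1+1};\ \lp{\rd_\#;\ r_2:=r_2+1};\\
&\rd_\cell(X);\ \mathsf{Above}(X,Y);\ n:=\max(n,r_1,r_2);\ \mathsf{Norm}(Y,n);\ \mathsf{Halve};\\
&\wt_\cell(X);\ \wt_\#;\ \mathsf{Finish}
\end{array}
\]

\begin{lemma}\label{lem_sweeps}
\begin{enumerate}
\item If one of the four sweeps leads from an encoding of $(w,n)$ with $n\ge1$ to an encoding of $(w',n')$, then $n'\ge1$ and $\Phi(w,n)\le\Phi(w',n')$.
\item Let $(w,n)\to(w',n')$. From every bounded encoding of $(w,n)$, a forward sweep can reach a bounded encoding of $(w',n')$. From every canonical encoding of $(w',n')$, a backward sweep can reach a canonical encoding of $(w,n)$.
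\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $n'\ge1$. Let $u$ and $v$ be the words copied by $\mathsf{Copy}$ and $\mathsf{Finish}$. Since $\turn$ succeeds, every letter of $w$ has been read. We use Lemma~\ref{lem_mono} throughout.

For $\mathsf{Fwd}_1$, we have $w\emb\#v$, $w'=v$ and $n'\ge2n$. So $\Phi(w,n)\le\Phi(\#v,n)=\Phi(v,2n)\le\Phi(w',n')$.

For $\mathsf{Fwd}_2$, let $\gamma$ be the value of the set read after $\mathsf{Copy}$. Then $w\emb u\gamma\#v$ and $w'=u\,\sigma^{r}\#^{r'}\gamma\,v$, where $r,r'\ge n'\ge2n$ and $\sigma\ge p_{n'}(\gamma)\ge p_{2n}(\gamma)$. If $\gamma>0$, then (R2) rewrites $(u\gamma\#v,n)$ to a pair whose components are bounded by $w'$ and $n'$. If $\gamma=0$, then $w\emb u\#v\emb w'$. In both cases $\Phi(w,n)\le\Phi(w',n')$.

For $\mathsf{Bwd}_1$, we have $w'=\#w$ and $2n'\ge n$. So $\Phi(w',n')=\Phi(w,2n')\ge\Phi(w,n)$.

For $\mathsf{Bwd}_2$, let $\sigma=\val(Y)$, and let $\gamma$ be the value of $X$ after $\mathsf{Above}$. Since $\val$ is monotone under inclusion, $w\emb u\,\sigma^{r_1}\#^{r_2}\gamma\,v$. Moreover, $w'=u\gamma\#v$, $\gamma>\sigma$, $2n'\ge\max(n,r_1,r_2)$ and $\sigma\in S_{2n'}$. Hence $\sigma\le p_{2n'}(\gamma)$. So (R2) rewrites $(w',n')$ to a pair $(w'',2n')$ with $w\emb w''$, and $\Phi(w,n)\le\Phi(w'',2n')=\Phi(w',n')$.

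(2) Use the sweep with the number of the rule. Make all reads genuine, split the word as in the rule, run all loops minimally, and take the executions provided by Lemma~\ref{lem_programs}. In $\mathsf{Bwd}_2$, the counts $r_1,r_2$ are then at most $2n$, and $Y$ is the canonical set of $p_{2n}(\gamma)\in S_{2n}$. So the number register keeps the value $2n$ until it is halved.
\end{proof}

\subsection{The Reduction}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm_main}]
Let $L\in\FC_{\theta_d}$. By the definition of this class, there are a deterministic one-tape Turing machine $\T$ that decides $L$ and a map $y\mapsto m$ in $\mathcal F_{<\theta_d}$ such that $\T$ uses at most $F_{\theta_d}(m)$ cells on input $y$. We write configurations of $\T$ as words in which the state precedes the scanned cell. The successor relation on configurations of equal length is computed by a nondeterministic letter-to-letter finite transducer. We use the letters of configurations as additional tags. Given $y$, we build a set machine $\M$ with three phases.

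\emph{Phase 1.} The machine sets up the canonical encoding of $(w_0,n_0)$, which is bounded, and performs any number of forward sweeps. It then executes $\lp{\rd_\cell};\turn$, which is possible only if the current word is $\#$-free. Let $n_1$ be the value of $n$ at this point.

\emph{Phase 2.} In a first sweep, $\M$ writes the initial state of $\T$, the word $y$, and at least $n$ blanks. In any number of further sweeps it runs the transducer, where a transition with input $a$ and output $b$ becomes $\rd_a;\wt_b$. In a last sweep it reads an accepting configuration and writes nothing. It sets $n$ to the number of reads in this sweep minus $|y|+1$. Let $n_2$ be this value.

Each transducer sweep lengthens the list by the number of its faulty reads, and faulty reads in the last sweep are counted as well. Hence $n_2\ge n_1$. If $n_2=n_1$, then all reads in this phase were genuine, and $\T$ accepts $y$.

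\emph{Phase 3.} In one sweep, $\M$ writes an arbitrary list of entries with tag $\cell$. It can build any finite subset of $V$ from $\{\vec0\}$ by shifts and unions. It then performs any number of backward sweeps. Finally it executes
\[
\rd_\cell(X);\ \ \as X-\vec e_j=\emptyset\ \ (j=1,\dots,d);\ \ \rd_\#;\ \ \turn;\ \ n:=n-n_0;\ \ \as n=0,
\]
and enters the final state. The assertions on $X$ force $\val(X)\le\gamma_0$. So this test succeeds only on encodings of pairs $(w,n)$ with $w\emb w_0$ and $n\le n_0$.

Suppose that $\M$ accepts, and let $(w,n)$ be the pair on which the last test is run. Recall that $\Phi$ returns the second component if the word is $\#$-free. Lemmas~\ref{lem_sweeps}(1) and~\ref{lem_mono} therefore give
\[
\Phi(w_0,n_0)\le n_1\le n_2\le\Phi(w,n)\le\Phi(w_0,n_0).
\]
Hence $n_1=n_2$, and $y\in L$.

Conversely, let $y\in L$. By Lemma~\ref{lem_sweeps}(2), Phase 1 can follow the rewriting of $(w_0,n_0)$ to its last pair $(w_1,n_1)$. By Lemma~\ref{lem_growth}, $n_1>F_{\theta_d}(m)$. So Phase 2 can simulate $\T$ with exactly $n_1$ blanks and without faulty reads, and then $n_2=n_1$. Phase 3 writes $w_1$ canonically, undoes the rewriting by Lemma~\ref{lem_sweeps}(2), and passes the test. Thus $\M$ accepts.

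The size of $\M$ is polynomial in $d$, $m$ and $|y|$. By Lemma~\ref{lem_net}, $L$ reduces to non-universality in dimension $d$. As $\FC_{\theta_d}$ is closed under complement, universality is $\FC_{\theta_d}$-hard. For $L\in\FC_{\theta_\omega}$, we have $F_{\theta_\omega}(m)=F_{\theta_{m+1}}(m)$, and we use the same construction with $d=m+1$.
\end{proof}

\section{Upper Bound}\label{sec_upper}
Let $\A$ be a timed automaton, without loss of generality with at least one clock. Let $\B$ be an alternating one-clock timed counter net of dimension $d\ge1$. We bound the length of a shortest word in $L(\A)\setminus L(\B)$. We encode configurations by words as in~\cite{OW04,Q15}. In~\cite{Q15}, finite sets of vectors are compared by injective maps. We drop injectivity, which is needed to arrive at the exact bound.

\subsection{Joint Configurations}
Let $P_j$ be the set of finite subsets of $\N^j$. For $X,Y\in P_j$, put $X\le Y$ if every vector of $X$ is componentwise at most some vector of $Y$. Products are ordered componentwise. Words are ordered by embedding: $a_1\dots a_r\le b_1\dots b_s$ if $a_l\le b_{f(l)}$ for all $l$, for some strictly increasing $f$. A sequence $s_0,s_1,\dots$ is \emph{bad} if there are no $i<j$ with $s_i\le s_j$. The \emph{norm} $\|s\|$ is the largest number that occurs in $s$ as an entry of a vector or as the length of a word.

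Let $C$ be a finite set of states of $\B$. A \emph{step} of $C$ with delay $\tau$ and letter $a$ is defined as follows. For each $s=(q,t,\vec v)\in C$, choose a set $E_s$ of actions such that $\Delta(q,a)$ is false when the constraints are evaluated at $t+\tau$, the actions in $E_s$ are false, and all other actions are true. The new set consists of the states reached from the states $s\in C$ by the enabled actions in $E_s$.

All states in $C$ reject a given suffix if, and only if, some sequence of steps along this suffix ends in a set without final locations. This follows by induction on the suffix. For one direction, let $E_s$ consist of the actions that are actually false. For the other, use that $\Delta(q,a)$ is positive.

A \emph{joint configuration} $J$ consists of a state of $\A$ and a finite set of states of $\B$. In a joint step, both components move with the same delay and letter. We call $J$ \emph{violating} if the location of $\A$ is final and no location in the set is final. Thus $L(\A)\not\subseteq L(\B)$ if, and only if, a violating configuration is reachable from an initial one in at least one step.

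We split $J$ into \emph{items}, each with a label, a clock value and a vector. A state $(q,t,\vec v)$ of $\B$ is an item with label $q$. If $\A$ is in location $\ell$, each clock $y$ of $\A$ gives an item with label $(\ell,y)$, the value of $y$, and the vector $\vec0$. Let $c$ be the largest clock constant. The \emph{region} of a clock value is the set containing it among $\{0\},(0,1),\{1\},\dots,\{c\},(c,\infty)$. The \emph{colour} of an item consists of its label and its region. The number $k$ of colours is at most exponential in the size of the input.

Group the items with value at most $c$ by the fractional part of the value, and list the groups in increasing order. Append one more group for the remaining items, if there are any. A group determines a set of vectors for each colour. In this way we obtain a word $\enc(J)\in(P_d^k)^*$.

\begin{lemma}\label{lem_sim}
If $\enc(J)\le\enc(J')$ and a violating configuration is reachable from $J'$ in $n$ steps, then the same holds for $J$.
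\end{lemma}
\begin{proof}
Write $J\preceq J'$ if there is a map $\pi$ from the items of $J$ to the items of $J'$ with the following properties. It preserves colours and does not decrease vectors. Moreover, the tuple of the values of all items $s$ of $J$ is region equivalent to the tuple of the values of the items $\pi(s)$. That is, the regions agree, and the values up to $c$ have the same order of fractional parts. An embedding of $\enc(J)$ into $\enc(J')$ yields such a map. If $J\preceq J'$ and $J'$ is violating, then so is $J$. It remains to show that $J$ can match every step of $J'$ while preserving $\preceq$.

Let $J'$ make a step with delay $\tau'$ and letter $a$. By the basic property of region equivalence~\cite{AD94}, there is a delay $\tau$ such that the two tuples are still equivalent after adding $\tau$ and $\tau'$, respectively. Corresponding items then satisfy the same constraints. So in $J$ the automaton $\A$ can take the same edge, and each state $s$ of $\B$ can choose $E_s=E_{\pi(s)}$. An action that is enabled at $s$ is enabled at $\pi(s)$, where it produces a vector that is at least as large. For each new state of $J$, fix one way in which it arises, and map it to the corresponding new state of $J'$. The new tuples of values result from the old ones by deleting, duplicating and resetting the same components. Hence they are region equivalent.
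\end{proof}

\subsection{The Length of Bad Sequences}
We use the residual method of Schmitz and Schnoebelen~\cite{SS11}. Bad sequences over $P_d$ itself were studied by Balasubramanian~\cite{Bal20}. We need words over products of $P_d$, and we give a direct argument.

A \emph{type} is a finite disjoint sum of monomials, with different summands incomparable. A \emph{monomial} is a finite product of atoms, where the empty product has one element. An \emph{atom} is $P_j$ with $j\ge1$, or $A^*$ for a type $A$ without stars. Let $|T|$ be the number of symbols of the type $T$, with the indices $j$ written in unary. Using the natural sum $\oplus$, we assign ordinals by
\[
e(P_j)=\omega^{j-1},\quad e(A^*)=\omega^{o(A)},\quad e\Big(\prod_iD_i\Big)=\bigoplus_ie(D_i),\quad o\Big(\sum_iM_i\Big)=\bigoplus_i\omega^{e(M_i)}.
\]
Then $N(o(T))\le|T|$. For $t\in T$, let $T/t=\{s\in T\mid t\not\le s\}$. A \emph{reflection} is a map $f$ such that $f(s)\le f(s')$ implies $s\le s'$, and $\|f(s)\|\le\|s\|$. Reflections map bad sequences to bad sequences.

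\begin{lemma}\label{lem_res}
There is an elementary function $g$ with the following property. If $t\in T$ and $|T|,\|t\|\le m$, then $T/t$ reflects into a type $T'$ with $o(T')<o(T)$ and $|T'|\le g(m)$.
\end{lemma}
\begin{proof}
Call an atom $D$ \emph{reducible} if for each $t\in D$ the set $D/t$ reflects into a type all of whose monomials $M$ have $e(M)<e(D)$.

Suppose that all atoms of $T$ are reducible, and that $t=(t_1,\dots,t_r)$ lies in the summand $M=D_1\times\dots\times D_r$. Every $s\in M/t$ has a component $s_i\in D_i/t_i$. So $M/t$ reflects into the sum, over all $i$, of the products in which $D_i$ is replaced by the type for $D_i/t_i$. After expanding by distributivity, all monomials $M'$ of this sum have $e(M')<e(M)$. Substituting them for $M$ in $T$ gives a type $T'$ with $o(T')<o(T)$. It remains to treat the atoms.

Let $D=P_j$ and $Y\in D/X$, with $\|X\|\le m$. Some vector of $X$ is below no vector of $Y$. Hence every vector of $Y$ has a coordinate smaller than $m$. So $Y$ is the union of its slices $\{\vec y\in Y\mid y_l=b\}$ for $1\le l\le j$ and $b<m$. Listing the slices, each with its constant coordinate deleted, is a reflection into $P_{j-1}^{jm}$. For $j\ge2$, this monomial has $e=\omega^{j-2}\cdot jm<\omega^{j-1}$. For $j=1$, the set $P_0^m$ is finite, and we use a sum of $2^m$ empty products, each with $e=0<1$. Thus $P_j$ is reducible, and we have the reduction for all types without stars.

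Let $D=A^*$ and $t=a_1\dots a_r$. Let $A_l$ be the type just obtained for $A/a_l$, so that $o(A_l)<o(A)$. For $s\in D/t$, the greedy attempt to embed $t$ into $s$ fails at some letter $a_i$. It factorises $s$ as $s_1b_1s_2\dots b_{i-1}s_i$ with $s_l\in(A/a_l)^*$ and $b_l\in A$. This gives a reflection of $D/t$ into
\[
\sum_{i=1}^r A_1^*\times A\times A_2^*\times\dots\times A\times A_i^*.
\]
After expansion, the ordinal $e$ of each monomial is a finite natural sum of ordinals $\omega^{o(A_l)}$ and of ordinals $e(M)$ for monomials $M$ of $A$. All of these are below $\omega^{o(A)}$, and hence so is their natural sum. Thus $A^*$ is reducible.

Since stars are not nested, the construction of $T'$ involves a bounded number of exponential blow-ups. So $|T'|$ is bounded by an elementary function of $m$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm_main}]
Suppose that $L(\A)\not\subseteq L(\B)$. Take a run $J_0,\dots,J_n$ from an initial to a violating configuration with $n\ge1$ minimal. By Lemma~\ref{lem_sim}, the sequence $\enc(J_1),\dots,\enc(J_n)$ is bad. In $J_i$, all counter values are at most $i$. There are at most $i+1$ different clock values, because a clock value is determined by the step of the last reset. Hence $\|\enc(J_i)\|\le i+1$.

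Let $T_0=(P_d^k)^*$ and $m=|T_0|+2$. Let $g$ be as in Lemma~\ref{lem_res}. We may assume that $g$ is strictly increasing and that $g(r)>r$ for all $r$. Apply the lemma to the first element of the bad sequence. The remaining elements lie in the residual, so their images form a bad sequence in a type $T_1$, and their norms are no larger than before. Repeating this, we obtain types $T_0,\dots,T_n$ with $|T_i|\le g^i(m)$ and
\[
\omega^{\theta_d}\ >\ \omega^{\omega^{\omega^{\omega^{d-1}\cdot k}}}=o(T_0)\ >\ o(T_1)\ >\dots>\ o(T_n).
\]
Let $\theta=\theta_d$ if $d$ is fixed, and $\theta=\theta_\omega$ otherwise. Fact~\ref{fact_length} gives $n\le F_{g,\theta}(m)$.

The algorithm computes this bound and tries all lengths $n$ up to it. Whether $\A$ or $\B$ accepts a word of length $n$ depends only on its letters and on how the differences $t_j-t_i$, with $t_0=0$, compare to the integers up to $c$. So it suffices to try the words whose timestamps are multiples of $1/(n+1)$ and whose delays are at most $c+1$. Each of them is checked by exhaustive search. The running time is elementary in $F_{g,\theta}(m)$, and $m$ is at most exponential in the size of the input. By Fact~\ref{fact_robust}, the problem is in $\FC_\theta$.
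\end{proof}

\section{Model Checking for MTL with Counters}\label{sec_logic}
Temporal logics with automata as modalities go back to Wolper~\cite{Wol83}; for timed versions, see~\cite{Wil94,KMP17,Ho19}. We use timed counter nets in this role. The formulas of $\mathrm{MTL}^{\mathrm C}$ are given by
\[
\varphi::=a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Net(\varphi_1,\dots,\varphi_r),
\]
where $a\in\Sigma$ and $\Net$ is a one-clock timed counter net over the alphabet $\{1,\dots,r\}$. Let $w=(a_1,t_1)\dots(a_n,t_n)$. Letters and Boolean connectives are interpreted at positions of $w$ as usual. We put $(w,i)\models\Net(\varphi_1,\dots,\varphi_r)$ if there are $j$ with $i<j\le n$ and indices $s_{i+1},\dots,s_j$ such that $(w,l)\models\varphi_{s_l}$ for $i<l\le j$ and
\[
(s_{i+1},t_{i+1}-t_i)\dots(s_j,t_j-t_i)\in L(\Net).
\]
The \emph{model checking problem} asks whether $(w,1)\models\varphi$ for all $w\in L(\A)$.

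The MTL modality $\varphi_1\mathsf U_I\varphi_2$ is the special case of a net without counters that reads $1^*2$ and checks $x\in I$ on its last edge. So every MTL formula is a positive formula.

\begin{example}
Let $\Net$ increment a counter on the letter $1$, decrement it on $2$, and move to a final location on $3$ under the guard $x\le5$. The positive formula
\[
\mathsf{always}\,\big(\mathit{request}\to\Net(\mathit{charge},\mathit{use},\mathit{grant})\big)
\]
says that each request is granted within five time units, and that in between only $\mathit{charge}$ and $\mathit{use}$ occur, with the uses never outnumbering the charges.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm_logic}]
For the upper bounds, we translate a positive formula $\varphi$ into an equivalent alternating net of polynomial size, extending the construction of~\cite{OW07}. Its dimension is the largest dimension of a net in $\varphi$.

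For a subformula $\psi=\Net(\psi_1,\dots,\psi_r)$ and a location $q$ of $\Net$, there is a non-final location $(\psi,q)^+$. It expresses that $\Net$ can reach a final location from the current state by reading at least one more position. If $\Net$ has no counters, there is also a final location $(\psi,q)^-$, which expresses the opposite. There is a final location $\top$ with $\Delta(\top,a)=\mathtt{true}$.

We define formulas $\psi^+_a$ and $\psi^-_a$ which say that $\psi$ holds, respectively fails, at the current position, given that its letter is $a$. For a letter $\psi$ they are constants. Negation exchanges the two signs. A conjunction gives $\wedge$ for the sign $+$ and $\vee$ for the sign $-$. For $\psi=\Net(\psi_1,\dots,\psi_r)$, let $f_0$ be the constant map $\vec0$, let $q$ range over the initial locations of $\Net$, and put
\[
\psi_a^+=\bigvee_q\big((\psi,q)^+,\{x\},f_0\big),\qquad\psi_a^-=\bigwedge_q\big((\psi,q)^-,\{x\},f_0\big).
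\]
With $(q,s,\phi,\vec c,\lambda,q')$ ranging over the edges of $\Net$ that leave $q$, put
\begin{align*}
\Delta((\psi,q)^+,a)&=\bigvee\ \phi\wedge(\psi_s)_a^+\wedge\Big(\big((\psi,q')^+,\lambda,+\vec c\,\big)\vee\big([q'\text{ final}]\wedge(\top,\lambda,+\vec c\,)\big)\Big),\\
\Delta((\psi,q)^-,a)&=\bigwedge\ \neg\phi\vee(\psi_s)_a^-\vee\Big(\big((\psi,q')^-,\lambda,+\vec0\,\big)\wedge[q'\text{ not final}]\Big).
\end{align*}
Here $\neg\phi$ is written as a disjunction of clock constraints, and square brackets denote truth values. A fresh initial location has the transitions $\varphi_a^+$, and we keep only the locations reachable from it. Since $\varphi$ is positive, the sign $-$ is needed only for nets without counters. The stated meanings follow by induction on the subformula and, within that, on the length of the suffix. Theorem~\ref{thm_main} now gives the upper bounds.

For the lower bounds, let $\B$ be a net over $\{b_1,\dots,b_r\}$. Let $\Net$ behave like $\B$, except that it reads $b_s$ as $r+s$ at the last position of the word and as $s$ elsewhere. With $\mathit{last}=\neg(\mathtt{true}\,\mathsf U_{[0,\infty)}\mathtt{true})$, put
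\[
\varphi_\B=\Net(b_1,\dots,b_r,\ b_1\wedge\mathit{last},\dots,b_r\wedge\mathit{last}).
\]
Then $(w,1)\models\varphi_\B$ if, and only if, $\B$ accepts the word obtained from $w$ by deleting the first letter and subtracting $t_1$ from all timestamps. So $\B$ is universal if, and only if, all timed words of length at least two satisfy the positive formula $\varphi_\B$. These words are accepted by an automaton without clocks.
\end{proof}

\begin{remark}
Positivity cannot be dropped. It is undecidable whether all words accepted by a one-counter net $\B$ without clocks satisfy an MTL formula $\psi$~\cite[Sect.~4.5]{Q15}. This is the case if, and only if, all timed words of length at least two satisfy $\neg\varphi_\B\vee(\mathtt{false}\,\mathsf U_{[0,\infty)}\psi)$.
\end{remark}

\section{Conclusion and Open Problems}
Counters without zero tests can be added to one-clock specifications without losing decidability~\cite{Q15}, and we now know the exact price: $d$ counters lead to the class $\FC_{\omega^{\omega^{\omega^d}}}$. Neither alternation nor temporal modalities add to this price. In our logic the counters belong to the specification and count events of the system. By the undecidability results of~\cite{Q15}, the system itself cannot be given a counter.

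Our hardness proof for the logic resets the clock inside a modality. We do not know the complexity of the fragment in which the nets are untimed and only the total duration of a modality is constrained. It would also be interesting to find the complexity of inclusion when the counters of the specification are replaced by other monotone data structures, such as lossy stacks.

\end{document}
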